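\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Immersed $(1,1)$ diagrams for arbitrary patterns]{Immersed $(1,1)$ diagrams for arbitrary patterns and the full knot Floer complex of a satellite}
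\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every pattern knot has an immersed $(1,1)$ diagram. More precisely, there is a decorated immersed curve in the doubly marked torus whose Floer complex with the decorated curve of any companion is the bigraded knot Floer complex of the satellite over $\F_2[U,V]$. Chen and Hanselman computed the $UV=0$ quotient of this complex from an immersed diagram whose genus depends on the pattern. Our formula does not set $UV=0$, and it takes place in genus one for all patterns, so the pairing is combinatorial. The decoration is a bounding chain, and we show that it cannot in general be omitted. The main step is a pairing theorem for arbitrary knots that meet a separating torus in two points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The knot Floer complex $CFK(K)$ of a knot $K\subset S^3$ is a bigraded complex over $\F[U,V]$, where $\F=\Z/2$. Its behavior under satellite operations has mostly been studied modulo $UV$, where bordered Floer homology \cite{LOT} applies. That quotient forgets the diagonal arrows, on which concordance invariants such as $V_0$ and $\Upsilon$ depend. This paper gives an immersed-curve formula for the entire complex of a satellite, valid for every pattern and every companion.

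\subsection{Satellite knots and immersed $(1,1)$ diagrams}
Hanselman, Rasmussen and Watson \cite{HRW} associate to the exterior of $K$ an immersed multicurve with local systems in the punctured torus. Extending work of Chen \cite{Chen}, Chen and Hanselman \cite[Theorem 1.1]{CH} proved that inserting this curve into a bordered Heegaard diagram for a pattern $P$ yields an immersed diagram that computes $CFK(P(K))/(UV)$. The result has the genus of the diagram for $P$. Unless that genus is one, the curve must be put in a special ($z$-passable) position, and each companion calls for a new count of holomorphic curves. They predicted \cite[\S1.4.1]{CH} that every pattern should have a genus one diagram in which the $\beta$ curve is immersed as well.

We prove this over the full ring $\F[U,V]$, with curves that carry bounding chains. Hanselman \cite{Han} has shown that the curve of $K$ has a bounding chain with which it recovers all of $CFK(K)$. We call the result a \emph{decorated curve for $K$}.

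\begin{thm}\label{thm:main}
For every pattern knot $P$ there is a bigraded decorated curve $\beta_P$ in the doubly marked torus with the following property. If $K\subset S^3$ is any knot and $\alpha_K$ is any decorated curve for $K$, then
\[
CF(\alpha_K,\beta_P)\simeq CFK(P(K))
\]
as bigraded complexes over $\F[U,V]$. If $P$ is a $(1,1)$ pattern, then $\beta_P$ can be taken to be the curve of a $(1,1)$ diagram for $P$, with zero bounding chain.
\end{thm}

\begin{rmk}
Decorated curves are defined in Section \ref{sec:curves}. Each component of $\beta_P$ has minimal self-intersection and carries a local system. The bounding chain is a combination of crossings with coefficients in the ideal $(U,V)$. The differential counts immersed bigons in the torus, which may have extra convex corners at the crossings in the two bounding chains. No $z$-passable hypothesis is needed. The bigrading is relative, and is normalized as usual by the homology of $S^3$.
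\end{rmk}

The bounding chain on $\beta_P$ is needed, even modulo $UV$.

\begin{prop}\label{prop:sharp}
Let $P$ be a nontrivial knot contained in a ball in the solid torus. There is no curve $\beta$ with zero bounding chain, and with components of minimal self-intersection, such that $CF(\alpha_K,\beta)\simeq CFK(P(K))$ modulo $UV$ for all $K$.
\end{prop}

\subsection{Tangles with torus boundary}
Let $T$ be a torus with marked points $w$ and $z$. A \emph{tangle} $(M,t)$ is a compact connected oriented $3$-manifold whose boundary is identified with $T$, together with a properly embedded arc from $w$ to $z$. Two tangles on opposite sides of $T$ glue to a knot in a closed manifold. Satellites are the case where one arc is boundary parallel. The proof of Theorem \ref{thm:main} passes through the general case.

\begin{thm}\label{thm:tangles}
One can assign to every tangle $(M,t)$ a decorated curve $\gamma(M,t)$ in $(T,w,z)$ so that, for any two tangles on opposite sides of $T$,
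\[
CFK(M_1\cup M_2,\,t_1\cup t_2)\simeq CF\big(\gamma(M_1,t_1),\gamma(M_2,t_2)\big)
\]
as ungraded complexes over $\F[[U,V]]$.
\end{thm}

\subsection{Strategy of the proof}
We avoid immersed curves on surfaces of higher genus. Instead, we compare a Heegaard diagram with a curve by pairing both with two vertical circles, one through $w$ and one through $z$. This produces two complexes and two gluing maps, which we call a \emph{gluing datum}.

Polygon counts define a map $\Phi$ from the Floer complex of a pair to the complex of morphisms between their gluing data. We check by hand that $\Phi$ is a quasi-isomorphism for three circles in the torus. A skein argument shows that the corresponding tangles generate all tangles under surgery triads, so $\Phi$ is a quasi-isomorphism in general.

It remains to realize the datum of a tangle by a curve. Modulo $(U,V)$ this follows from the classification of objects in the Fukaya category of a punctured surface. The bounding chain is then constructed order by order. Surgery triangles do not respect the bigrading, so a separate argument is needed to show that the curve of a pattern can be graded.

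\subsection{Further discussion}
Apart from \cite{Chen,CH,Han}, the closest work is Zemke's bordered version of the link surgery formula \cite{ZemBord,ZemGen}. It computes the full complex of a satellite algebraically from a bimodule of the pattern. Chen, Zemke and Zhou \cite{CZZ} made that computation explicit for L-space patterns. Our gluing data are a two-point version of Zemke's modules over the surgery algebra. Baldwin, Hanselman and Sivek \cite{BHS} use immersed curves to study the rank of $\widehat{HFK}$ for general satellites.

Several ideas are borrowed. The rings in Section \ref{sec:data} are charts on the mirror of the twice-marked torus \cite{LP}, and $\Phi$ is a simple case of the family Floer functor of Fukaya and Abouzaid. Finite generation of bordered manifolds under surgery triads is an idea of Baldwin and Bloom; we prove the version for tangles that we need. The induction in Lemma \ref{lem:MC} is Fukaya's cyclic element argument \cite{Fuk}. Proposition \ref{prop:pattern} uses twisting by characters, as in \cite{AS}, and an argument of Gordon and Green \cite{GG}.

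The construction of $\beta_P$ starts from holomorphic curve counts in one diagram for $P$. We do not give a combinatorial algorithm for this first step, nor a normal form for the bounding chain.

\subsection{Organization}
Section \ref{sec:background} states the results that we quote. Section \ref{sec:data} introduces gluing data, and Section \ref{sec:pairing} proves Theorem \ref{thm:tangles}. Section \ref{sec:satellites} adds gradings and proves the general case of Theorem \ref{thm:main}. Section \ref{sec:examples} treats $(1,1)$ patterns and patterns in a ball.

\section{Floer complexes of attaching systems and decorated curves}\label{sec:background}

This section fixes conventions and lists the facts we use about Heegaard diagrams and about curves in the torus.

\subsection{Conventions}
Let $R=\F[[U,V]]$ and $\fm=(U,V)$. Algebras and free modules over $R$ are $\fm$-adically completed, and a hat denotes reduction modulo $\fm$. Curves are oriented, so all complexes are $\Z/2$-graded. In bigraded complexes $U$, $V$ and $\partial$ have degrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$. Homogeneous maps between finitely generated bigraded complexes have polynomial entries, so for these there is no difference between $R$ and $\F[U,V]$.

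\begin{lem}\label{lem:nak}
\begin{enumerate}
\item A chain map between complexes of free modules over $R$, or over $R/\fm^N$, is a homotopy equivalence if its reduction is a quasi-isomorphism.
\item Two finitely generated free complexes over $R$ are homotopy equivalent if they are homotopy equivalent modulo $\fm^N$ for every $N$.
\end{enumerate}
Both statements also hold for bigraded complexes and homogeneous maps.
\end{lem}
\begin{proof}
For (1), lift a contraction of the reduced cone to a map $H$. The chain map $\partial H+H\partial$ is congruent to the identity and hence invertible, so the cone is contractible. For (2), cancel all arrows with unit coefficient. Homotopy equivalences then become isomorphisms. The isomorphisms modulo $\fm^N$ form an inverse system of nonempty finite sets, whose limit is nonempty.
\end{proof}

Let $T=\R^2/\Z^2$. We place $w$ and $z$ on a horizontal circle $d$, at the left and right ends of a short arc $e\subset d$. Let $\lambda$ be a horizontal circle disjoint from $d$. Let $\nu_+$ and $\nu_-$ be vertical circles, where $\nu_+$ crosses $e$ and $\nu_-$ does not. We call $\lambda,\nu_+,\nu_-$ the \emph{basic circles}.

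\subsection{Attaching systems}
An \emph{attaching system} on a closed surface of genus $g$ is a set of $g$ disjoint circles with connected complement. For a finite ordered collection of systems, the counts of rigid holomorphic polygons define operations $\mu_n$ that satisfy the $A_\infty$ relations \cite{OS,Lip}. A polygon has weight $U^{n_w}V^{n_z}$, to be refined in Section \ref{sec:test}. Diagrams are made weakly admissible by winding, so the counts are finite modulo each $\fm^N$. We use the language of $A_\infty$ categories, replacing a repeated system by small Hamiltonian translates. We quote three facts.

\smallskip
\noindent\textbf{(H1) Invariance} \cite{OS,Lip}. Systems related by isotopies and handleslides that miss the basepoints are isomorphic. An isomorphism is given by the top-degree generator of their Floer homology, and top generators compose to top generators. Changing the almost complex structure changes the operations by an $A_\infty$ equivalence.

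\smallskip
\noindent\textbf{(H2) Surgery triangle} (\cite[\S4]{OSb}; see also \cite[\S1.1]{ZemGen}). Suppose that three systems differ in one curve. Suppose also that these three curves meet pairwise once, inside a once-punctured torus that misses the other curves and the basepoints. Then, modulo $\fm$, each system is isomorphic to the cone of a morphism between the other two. We call the three systems a \emph{triad}.

\smallskip
\noindent\textbf{(H3) Stabilization} (\cite[\S5]{HHSZ}; see also \cite[Theorem 9.7]{ZemGraph}). Take the connected sum, at a point off the curves, with a torus containing no basepoint. Add to every system a small Hamiltonian translate of a fixed essential circle in this torus, except that one system may instead receive a dual circle. Two translates meet in a top generator $\theta^t$ and a bottom generator $\theta^b$. In the new torus $\theta^t$ is a unit for the product, and two points on the dual circle multiply to $\theta^b$. Work modulo $\fm^N$ with a sufficiently long neck. If generators $\theta_1,\dots,\theta_n$ in the new torus have nonzero product $\theta$, then
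\[
\mu_n(\bp_1\times\theta_1,\dots,\bp_n\times\theta_n)=\mu_n(\bp_1,\dots,\bp_n)\times\theta+\cdots,
\]
where the new coordinate of each omitted term has higher degree than $\theta$. The only classes that contribute to the component of $\mu_1$ from $\theta^t$ to $\theta^b$ are the two small bigons in the new torus. The counts are matched class by class on the original surface, so the formula holds for any weights defined there. We need it only for $n\le3$.

\subsection{Decorated curves}\label{sec:curves}
Let $T^\circ=T\setminus\{w,z\}$. A \emph{curve} is a finite collection of immersed circles in $T^\circ$ with finite rank local systems over $\F$. We require each circle to be primitive and to have minimal self-intersection in its free homotopy class. Collections of curves are taken to be transverse and admissible, meaning that they bound no immersed annulus in $T^\circ$.

\smallskip
\noindent\textbf{(C1) Immersed Floer theory} (\cite[\S3]{Han}; compare \cite[\S2]{AS}). Weighted counts of immersed polygons with convex corners make curves the objects of a curved $A_\infty$ category over $R$. The complex $CF(\gamma,\gamma)$ consists of the Morse complexes of the components and two summands for each crossing. The curvature $\mu_0$ counts monogons and lies in $\fm\, CF(\gamma,\gamma)$. The reduction modulo $\fm$ is the Fukaya category of closed curves in $T^\circ$. For embedded nonseparating circles the counts agree with the holomorphic ones.

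\smallskip
\noindent\textbf{(C2) Classification} (\cite[Theorem 4.3]{HKK}, in the $\Z/2$-graded form of \cite[Theorem 4.2]{AS}). Modulo $\fm$, every twisted complex of curves is isomorphic to a curve. A circle with an indecomposable local system has a local endomorphism algebra. (The cited theorem also allows arcs as summands. They do not occur here because their endomorphism algebras are infinite dimensional.)

\smallskip
A \emph{decorated curve} is a pair $(\gamma,b)$, where the \emph{bounding chain} $b\in\fm\,CF(\gamma,\gamma)$ is odd and satisfies $\sum_{n\ge0}\mu_n(b,\dots,b)=0$. Inserting bounding chains in all possible ways gives an uncurved category of decorated curves.

Gradings live on the cylinders $Z_h=\R^2/\langle(1,0)\rangle$ and $Z_v=\R^2/\langle(0,1)\rangle$. On either one, choose two line fields. The first is singular exactly at the lifts of $w$ and the second exactly at the lifts of $z$, with index one at each singularity. A \emph{bigrading} of a curve is a lift to the cylinder, together with real lifts of the angles that it makes with the two line fields. A closed lift admits a bigrading exactly when its two rotation numbers vanish. Floer generators then have bidegrees, and $\mu_n$ has degree $(n-2,n-2)$.

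A decorated curve is \emph{bigraded} if $b$ comes from the cylinder and has degree $(-1,-1)$. The Morse generators have degrees $(0,0)$ and $(-1,-1)$, so such a $b$ is supported at crossings. If $\alpha$ is bigraded on $Z_h$ and $\beta$ on $Z_v$, then their preimages in $\R^2$ have the same intersection points as $\alpha$ and $\beta$ have in $T$. All choices of line fields on $\R^2$ are homotopic, so $CF(\alpha,\beta)$ is relatively bigraded.

\begin{defn}
Draw the curve of \cite{HRW} for the exterior of $K$ in $T\setminus e$, with the Seifert longitude horizontal and the meridian vertical. A \emph{decorated curve for $K$} is this curve, with a bounding chain over $\F[UV]$ and a bigrading on $Z_h$, such that $CF(\alpha_K,\nu_+)\simeq CFK(K)$ as bigraded complexes.
\end{defn}

One exists by \cite[Theorem 1.1 and \S1.3]{Han}. That paper records local systems as the part of the bounding chain that survives modulo $UV$. Our proofs apply equally to that form, since they use the reduction of $\alpha_K$ only up to isomorphism.

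\section{Gluing data of attaching systems and curves}\label{sec:data}

In this section we define gluing data and the comparison map $\Phi$. We then study $\Phi$ under Heegaard moves and compute it for the basic circles.

\subsection{Gluing data}
Consider the rings
\begin{align*}
S_0&=R[x_0,y_0]/(x_0y_0-U), & O_+&=S_0[y_0^{-1}]=S_1[x_1^{-1}]\quad(x_1=y_0^{-1}),\\
S_1&=R[x_1,y_1]/(x_1y_1-V), & O_-&=S_0[x_0^{-1}]=S_1[y_1^{-1}]\quad(y_1=x_0^{-1}).
\end{align*}
All four are free over $R$. We give $y_i$ \emph{height} $1$ and $x_i$ height $-1$.

\begin{defn}
A \emph{gluing datum} $\cE=(C_0,C_1,\psi_+,\psi_-)$ consists of finitely generated free complexes $C_i$ over $S_i$ and homotopy equivalences $\psi_\pm\colon C_0\otimes O_\pm\to C_1\otimes O_\pm$. The complex $\Hom(\cE,\cE')$ consists of tuples $(f_0,f_1,f_+,f_-)$ of module maps $f_i\colon C_i\to C_i'$ and $f_\pm\colon C_0\otimes O_\pm\to C_1'\otimes O_\pm$, with differential
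\begin{equation}\label{eq:cech}
\partial(f_0,f_1,f_\pm)=(\partial f_0,\ \partial f_1,\ \partial f_\pm+\psi'_\pm f_0+f_1\psi_\pm).
\end{equation}
Composition is given by $g\circ f=(g_0f_0,\ g_1f_1,\ g_1f_\pm+g_\pm f_0)$.
\end{defn}

Gluing data form a dg category with cones. If $f$ is closed and $f_0,f_1$ are homotopy equivalences, then $f$ induces quasi-isomorphisms on all morphism complexes. It is therefore an isomorphism in the homotopy category. The same definitions apply modulo $\fm^N$, and after tensoring all the rings with an $\F$-algebra.

\subsection{Test systems}\label{sec:test}
Replace $w$ by two nearby points $w^l,w^r$ of $d$, and $z$ by $z^l,z^r$. Let $m_0$ be a vertical circle that meets $d$ only between $w^l$ and $w^r$. Let $m_1$ be one that meets $d$ only between $z^l$ and $z^r$. No other curve passes between the two points of a pair. Give a polygon the weight
\begin{equation}\label{eq:weight}
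x_0^{n_{w^l}}\,y_0^{n_{w^r}}\,x_1^{n_{z^l}}\,y_1^{n_{z^r}}.
\end{equation}
This is $U^{n_w}V^{n_z}$ if the boundary uses neither $m_i$, and it lies in $S_i$ if the boundary uses only $m_i$. If the boundary uses both, we evaluate it in $O_+$ or $O_-$. From now on we require admissibility for every choice of one point from each pair. This can be arranged by finger moves and winding, and it keeps the counts finite modulo $\fm^N$.

A \emph{test surface} $\Sigma$ is obtained by attaching handles to $T$ away from $d\cup m_0\cup m_1$. Let $\bc=\{c_k\}$ be their belt circles. The \emph{test systems} are $Q_i=m_i\cup\bc$. For a polygon class $\phi$, let $\partial_Q\phi$ be the part of its boundary on test systems. The height of \eqref{eq:weight} is then $\partial_Q\phi\cdot d$.

We also use twisted coefficients in $\Lambda=\F[h_k^{\pm1}]$. For these, choose closed curves $d_k$ with $d_k\cdot c_l=\delta_{kl}$, and multiply the weight of $\phi$ by $\prod_kh_k^{\partial_Q\phi\cdot d_k}$.

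If all sides of $\phi$ lie on test systems, then $\partial_Q\phi$ is nullhomologous. The weight is then $U^{n_{w^l}}V^{n_{z^r}}$ in $O_+$, and $U^{n_{w^r}}V^{n_{z^l}}$ in $O_-$. The systems $Q_0$ and $Q_1$ are isotopic in the complement of $\{w^l,z^r\}$, and also in the complement of $\{w^r,z^l\}$. Let $\Theta_+$ and $\Theta_-$ be cycles in $CF(Q_1,Q_0)$ that represent the top generators for these two pairs of basepoints.

\begin{defn}
Let $L$ be an attaching system on $\Sigma$, or a decorated curve if $\Sigma=T$. Its gluing datum $\cE(L)$ has $C_i=CF(Q_i,L)$ and $\psi_\pm=\mu_2(\Theta_\pm,\cdot)$. We write $\cE^\Lambda(L)$ for the version with twisted coefficients. For $f\in CF(L,L')$ put
\[
\Phi(f)=\big(\mu_2(\cdot,f),\ \mu_2(\cdot,f),\ \mu_3(\Theta_\pm,\cdot,f)\big).
\]
The pair $(L,L')$ is \emph{detected} if $\Phi\colon CF(L,L')\to\Hom(\cE^\Lambda(L),\cE^\Lambda(L'))$ is a quasi-isomorphism modulo $\fm$.
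\end{defn}

The $A_\infty$ relations say that $\Phi$ is a chain map. The same formula with more inputs extends it to an $A_\infty$ functor. When $\Sigma=T$ we have $\Lambda=\F$.

\begin{lem}\label{lem:inv}
\begin{enumerate}
\item Whether $(L,L')$ is detected does not depend on the almost complex structure or on the curves $d_k$. It is unchanged by isotopies and handleslides of $L$ and $L'$. It is also unchanged by isotopies of the test systems and by sliding their curves over $\bc$. These changes preserve $\cE(L)$, up to isomorphism and multiplication of $\psi_\pm$ by monomials.
\item Let $L$ or $L'$ run through a triad. If two of the three pairs are detected, so is the third. The reduced data of a triad form an exact triangle.
\end{enumerate}
\end{lem}
\begin{proof}
An $A_\infty$ functor preserves isomorphisms and cones. Together with (H1), (H2) and the five lemma, this proves the assertions about $L$, $L'$ and the almost complex structure.

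Multiplying $\psi_\pm$ by the same unit in both data only rescales the components $f_\pm$, so it does not affect detection. A change of the $d_k$ amounts to such a multiplication, a rescaling of generators, and a ring automorphism. The automorphism has the form $y_i\mapsto y_ih$, $x_i\mapsto x_ih^{-1}$ for a monomial $h\in\Lambda$. Sliding the curves of $\bc$ over one another further changes the basis of monomials in $\Lambda$.

Let $Q_i'$ be the moved test systems, and let $\eta_i\in CF(Q_i',Q_i)$ be top generators. The top generators $\Theta'_\pm$ for the new systems are defined up to monomials. The products $\mu_2(\eta_1,\Theta_\pm)$ and $\mu_2(\Theta'_\pm,\eta_0)$ are both top generators of $CF(Q_1',Q_0)$. After rescaling $\Theta_\pm'$ they therefore differ by a boundary. Polygon maps with the $\eta_i$ and the primitives of these boundaries as inputs define a natural transformation between the two functors. Its components over $S_0$ and $S_1$ are the homotopy equivalences $\mu_2(\eta_i,\cdot)$, so it is an isomorphism.
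\end{proof}

\subsection{Removing a handle}
The next lemma is the reason for the twisted coefficients. It remains valid if some of the other variables $h_l$ are set to $1$.

\begin{lem}\label{lem:handle}
Suppose that $Q_0$, $Q_1$ and $L$ are obtained as in \textup{(H3)} from systems on a smaller test surface, by adding translates of the belt circle $c_k$. Let $L^0$ be the system that gives $L$, and let $h=h_k$. For every gluing datum $\cN$ over $\Lambda$ and every $N$, there are homotopy equivalences modulo $\fm^N$
\begin{align*}
\rho&\colon\Hom(\cE^\Lambda(L),\cN)\to\Hom(\cE^\Lambda(L^0),\cN|_{h=1}),\\
\rho'&\colon\Hom(\cN,\cE^\Lambda(L))\to\Hom(\cN|_{h=1},\cE^\Lambda(L^0)).
\end{align*}
If $L'$ is obtained from $L'^0$ by adding a circle dual to $c_k$, then $(L,L')$ is detected if and only if $(L^0,L'^0)$ is. The same holds for the pairs in the opposite order.
\end{lem}
\begin{proof}
Take $d_k$ in the new torus and stretch the neck. By (H3) we may take $\Theta_\pm=\Theta^0_\pm\times\theta^t$. At $h=1$, (H3) shows that the inclusion $\iota(\bp)=\bp\times\theta^t$ commutes with $\partial$ and $\psi_\pm$. So does the projection $\varpi$ to the coefficient of $\theta^b$. Define $\rho(f)=f|_{h=1}\circ\iota$ and $\rho'(f)=\varpi\circ f|_{h=1}$. Both are surjective chain maps.

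The map $\rho$ respects the filtration of \eqref{eq:cech} by the components $f_\pm$. It is therefore enough to show that its kernel is acyclic modulo $\fm$ on each of the four summands. Write an element of a summand as $(f^t,f^b)$, according to its values on $\bp\times\theta^t$ and $\bp\times\theta^b$. By the statement about bigons in (H3), the component of the differential of $CF(Q_i,L)$ from $\theta^t$ to $\theta^b$ is $1+h$, up to a unit. Let $Y=\{f: f^t=0\}$. For $f\in Y$ we have $(\partial f)^t=(1+h)f^b$, and $1+h$ is not a zero divisor. Hence $\partial$ is injective on $Y$, and
\[
\ker\rho=\{f: 1+h\text{ divides }f^t\}=Y\oplus\partial Y.
\]
This complex is acyclic. The argument for $\rho'$ is the same, with $Y$ the set of maps whose $\theta^b$ component vanishes. Now apply Lemma \ref{lem:nak}.

For the last assertions, (H3) identifies $CF(L,L')$ with $CF(L^0,L'^0)$, and $\cE^\Lambda(L')|_{h=1}$ with $\cE^\Lambda(L'^0)$. Applied to triangles and quadrilaterals, it shows that $\rho\circ\Phi$ is the map $\Phi$ for $(L^0,L'^0)$. Likewise $\rho'\circ\Phi$ is the map $\Phi$ for $(L'^0,L^0)$.
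\end{proof}

\subsection{The basic circles}
Work modulo $\fm$ in the torus. Let $\cC$ be the category of direct summands of twisted complexes of basic circles. Let $\cD$ be the triangulated category generated by the reduced data of the basic circles.

\begin{prop}\label{prop:basic}
Every pair of objects of $\cC$ is detected. Every object of $\cD$ is isomorphic to $\hat\cE(\gamma)$ for a curve $\gamma$ in $\cC$. Multiplying $\psi_\pm$ by monomials preserves $\cD$.
\end{prop}
\begin{proof}
Let $X$ be the union of two projective lines over $\F$ meeting in two nodes. The rings $\hat S_i$ are the coordinate rings of an affine cover of $X$, and the $\hat O_\pm$ are those of the two components of the overlap. A reduced datum made of bounded complexes is a perfect complex on $X$, and \eqref{eq:cech} is the \v Cech complex for $\Ext$.

A circle that meets each $m_i$ once has $C_i=S_i$, so its datum is a line bundle. Let $\mathcal L=\hat\cE(\lambda)$. The circle $\nu_+$ bounds two bigons with $m_0$, of weights $1$ and $y_0$. It bounds two bigons with $m_1$, of weights $1$ and $x_1$. Its datum is therefore the skyscraper sheaf $k_+$ at the smooth point $y_0=1$. Similarly $\nu_-$ gives the skyscraper $k_-$ at $x_0=1$. It follows that $\widehat{HF}$ and $\Ext$ have the same dimension on each pair of basic circles. That dimension is $2$ for equal circles, $1$ for $\lambda$ and $\nu_\pm$ in either order, and $0$ for $\nu_\pm$ and $\nu_\mp$.

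Let $a$ and $a'$ generate $\widehat{HF}(\lambda,\nu_\pm)$ and $\widehat{HF}(\nu_\pm,\lambda)$. The cone of either is a circle that meets each $m_i$ once. Its datum is a line bundle, and so is not a direct sum of shifts of $\mathcal L$ and $k_\pm$. Hence $\hat\Phi(a)$ and $\hat\Phi(a')$ are nonzero. The curve $X$ is Gorenstein with trivial dualizing sheaf. By Serre duality, the two composites of these classes are nonzero in $\Ext^1(\mathcal L,\mathcal L)$ and $\Ext^1(k_\pm,k_\pm)$. Since $\hat\Phi$ also preserves identities, it is surjective on homology, and thus bijective, for every pair of basic circles. This property passes to cones and summands.

It follows that every object of $\cD$ is the datum of a twisted complex of basic circles. By (C2) it is the datum of a curve in $\cC$.

Finally, multiplying $\psi_\pm$ by monomials tensors a datum with a line bundle, and this fixes $k_\pm$. Over $\F=\Z/2$ a line bundle on $X$ is determined by its two degrees. It is therefore obtained from $\mathcal L$ by taking cones with $k_\pm$, and lies in $\cD$.
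\end{proof}

\section{Pairing theorems}\label{sec:pairing}

We first show that three tangles generate all tangles. We then deduce a pairing theorem for gluing data and translate it into curves.

\subsection{Diagrams for tangles}
A \emph{diagram} for $(M,t)$ is a test surface $\Sigma$ with an attaching system $L$. The manifold $M$ is the union of the handlebody determined by $L$ and the compression body that compresses $\Sigma$ along $\bc$ to $T$. The arc $t$ is vertical in the compression body. In the handlebody it is unknotted and misses the disks bounded by $L$. The basic circles are genus one diagrams for three \emph{basic tangles}. We fix one diagram for each tangle, with its handles attached in a small disk, and write $\cE(M,t)=\cE(L)$.

By the usual Morse theory (\cite[Proposition 2.15]{Juh}, \cite[Proposition 4.10]{LOT}), every tangle has a diagram. Any two are related by isotopies and handleslides of $L$, isotopies and slides of the handles, and stabilizations.

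A \emph{surgery triad} consists of the tangles obtained by surgery on a knot in $M\setminus t$ along three slopes at pairwise distance one. These tangles have diagrams on a common test surface that form a triad.

Suppose that two tangles on opposite sides of $T$ have diagrams with belt circles $\bc_1,\bc_2$ and systems $L_1,L_2$. Attach both sets of handles to $T$, with the feet of each set disjoint from the other system. On the resulting test surface put
\begin{equation}\label{eq:glued}
L=L_1\cup\bc_2,\qquad L'=\bc_1\cup L_2.
\end{equation}
This is the amalgamation of the two splittings, so $CF(L,L')=CFK(M_1\cup M_2,t_1\cup t_2)$.

\subsection{Generation by surgery triads}

\begin{lem}\label{lem:gen}
Let $\mathcal G$ be a class of tangles that contains the basic tangles. Suppose that whenever $\mathcal G$ contains two members of a surgery triad, it contains the third. Then $\mathcal G$ contains every tangle.
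\end{lem}
\begin{proof}
Let $A$ be an annulus. Identify $\partial(A\times[0,1])$ with $T$ so that the meridian is vertical and $d$ is the outer boundary of $A\times\{\frac12\}$. By the Lickorish--Wallace theorem, every tangle is obtained from an arc in $A\times[0,1]$ by integer surgery on a disjoint link. Project the arc and the link to a diagram $D$ in $A$. Call $D$ \emph{good} if every choice of framings gives a tangle in $\mathcal G$. We prove that $D$ is good by induction on the number of crossings.

Suppose that a disk meets the arc and the link in two points in total, lying on different components. Let $c$ be its boundary. The surgeries $\infty$, $\pm1$ and $0$ on $c$ form a triad, and $\pm1$ surgery inserts a full twist. At least one of the two components is closed. After $0$ surgery we can slide the other component over it and then cancel it against $c$. The effect is to band the two components together along an arc in the disk. The framings of any one of these three diagrams can be prescribed arbitrarily, by choosing those of the first. Hence if two of the three diagrams are good, so is the third.

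Write $D_r$ for the diagram with the rational tangle of slope $r$ in a fixed ball. Thus $D_{\pm1}$ are the crossings and $D_0,D_\infty$ are their smoothings. The previous paragraph applies to the following triples:
\begin{itemize}
\item $(D_1,D_{-1},D_\infty)$, if the two strands of $D_1$ lie on different components;
\item $(D_0,D_{\pm2},D_\infty)$ and $(D_0,D_{\pm2},D_{\pm1})$, if the two strands of $D_0$ do.
\end{itemize}

Suppose that some component of $D$ crosses itself. Write $D=D_{\pm1}$, where $D_0$ is the smoothing that splits this component in two. By induction $D_0$ and $D_\infty$ are good. Hence $D_{\pm2}$ is good, and hence so is $D$.

Otherwise every crossing is between different components, and the first triple allows us to change any crossing. We may thus assume that the arc lies in $A\times\{\frac12\}$, and that each closed component is embedded in its own higher level. For such diagrams we induct on the number of closed components. The surgeries $n$, $n+1$ and $\infty$ on one component form a triad. We may therefore assume that every framing is $+1$ relative to the level surface. The inessential circles can now be blown down, and the essential ones act by Dehn twists about $\lambda$. The arc is parallel to one of the two arcs of $d$ from $w$ to $z$. So the tangle has the genus one diagram $\mathrm{tw}_\lambda^k(\nu_\pm)$ for some $k\in\Z$. This tangle lies in $\mathcal G$, because $\mathrm{tw}_\lambda^j(\nu_\pm)$, $\mathrm{tw}_\lambda^{j+1}(\nu_\pm)$ and $\lambda$ form a triad for every $j$.
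\end{proof}

\subsection{The pairing theorem for gluing data}

\begin{thm}\label{thm:data}
For any two tangles on opposite sides of $T$, the pair \eqref{eq:glued} is detected. For every $N$ there is a homotopy equivalence modulo $\fm^N$
\[
CFK(M_1\cup M_2,t_1\cup t_2)\simeq\Hom\big(\cE(M_1,t_1),\cE(M_2,t_2)\big).
\]
Moreover, $\hat\cE(M,t)$ lies in $\cD$ for every tangle.
\end{thm}
\begin{proof}
We first check that detection depends only on the two tangles. Consider the moves on the second diagram. Isotopies and handleslides of $L_2$ change $L'$ by isotopies and handleslides. In particular, passing a foot of a handle of $\bc_1$ is a slide over $\bc_1$. Isotopies and slides of the handles of $\bc_2$ change $L$ and the test systems by isotopies and slides over $\bc_2$. These moves are covered by Lemma \ref{lem:inv}. A stabilization adds a belt circle to $L$ and to the test systems, and a dual circle to $L'$. This is covered by Lemma \ref{lem:handle}. The first diagram is treated in the same way.

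Fix the first tangle. By Lemmas \ref{lem:inv}(2) and \ref{lem:gen}, it suffices to prove detection when the second tangle is basic. Fixing that tangle and arguing again, we may assume that the first is basic too. This case is Proposition \ref{prop:basic}.

Thus $\Phi$ is a homotopy equivalence from $CF(L,L')$ to $\Hom(\cE^\Lambda(L),\cE^\Lambda(L'))$, by Lemma \ref{lem:nak}. Use the fixed diagrams, so that the two sets of handles lie in small disjoint disks. Each handle of $\bc_2$ is then a summand as in Lemma \ref{lem:handle} for $L$, and each handle of $\bc_1$ is one for $L'$. Remove the former one at a time with $\rho$, and then the latter with $\rho'$. This sets every $h_k$ to $1$ and leaves $\Hom(\cE(L_1),\cE(L_2))$.

The condition $\hat\cE(M,t)\in\cD$ is independent of the diagram, by Lemma \ref{lem:inv}(1), (H3) and the last part of Proposition \ref{prop:basic}. It holds for the basic tangles. By Lemmas \ref{lem:inv}(2) and \ref{lem:gen}, it holds for all tangles.
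\end{proof}

\subsection{The pairing theorem for curves}

\begin{lem}\label{lem:MC}
Let $\gamma$ be a curve in $\cC$, let $\cN$ be a gluing datum, and let $\hat f\colon\hat\cE(\gamma)\to\hat\cN$ be an isomorphism. Then there are a bounding chain $b$ on $\gamma$ and an isomorphism $f\colon\cE(\gamma,b)\to\cN$ that lifts $\hat f$.
\end{lem}
\begin{proof}
Let $\mathcal A=CF(\gamma,\gamma)$. For any odd $b\in\fm\mathcal A$, insert $b$ into all operations and indicate this by a superscript. This defines $\cE(\gamma,b)$, except that its differentials need not square to zero. On the module $\mathcal B=\Hom(\cE(\gamma,b),\cN)$, whose underlying space does not depend on $b$, formula \eqref{eq:cech} defines an operator $\partial^b$. With $o=\sum_n\mu_n(b,\dots,b)$, the $A_\infty$ relations give
\[
\mu_1^b(o)=0,\qquad \partial^b\partial^bf=f\circ\Phi^b(o).
\]

Suppose that $f$ lifts $\hat f$, and that $o$ and $r=\partial^bf$ vanish modulo $\fm^k$. For $k=1$ this holds with $b=0$ and any lift. The two identities say that $(o,r)$ is a cycle in $\fm^k/\fm^{k+1}$ tensored with the cone of
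\[
\hat{\mathcal A}\to\hat{\mathcal B},\qquad a\mapsto\hat f\circ\hat\Phi(a).
\]
This cone is acyclic by Proposition \ref{prop:basic}. Hence there are $b'\in\fm^k\mathcal A$ and $f'\in\fm^k\mathcal B$ with
\[
o\equiv\mu_1(b'),\qquad r\equiv f\circ\Phi(b')+\partial f'\pmod{\fm^{k+1}}.
\]
Replacing $(b,f)$ by $(b+b',f+f')$ makes $o$ and $r$ vanish modulo $\fm^{k+1}$. In the limit, $b$ is a bounding chain and $f$ is closed. By Lemma \ref{lem:nak}, $f$ induces equivalences on all morphism complexes, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tangles}]
By Theorem \ref{thm:data}, Proposition \ref{prop:basic} and Lemma \ref{lem:MC}, there is a decorated curve $\gamma(M,t)$ whose reduction lies in $\cC$ and whose datum is isomorphic to $\cE(M,t)$. Any two such curves form a detected pair, so their Floer complex is equivalent to $\Hom(\cE(M_1,t_1),\cE(M_2,t_2))$. Now apply Theorem \ref{thm:data} and Lemma \ref{lem:nak}(2).
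\end{proof}

\section{Knot Floer complexes of satellite knots}\label{sec:satellites}

In this section we specialize to satellites and add the bigrading. We also identify the datum of the companion with that of $\alpha_K$.

Identify the boundary of the solid torus with $T$, with the meridian vertical and the longitude horizontal. Isotope $P$ to meet $T$ in the arc $e$. The rest of $P$ is a tangle, with diagram $L_2$ and datum $\cE_P$. The exterior of $K$, with $e$ pushed into it, is a tangle with a diagram $L_1$ disjoint from $e$. Call its datum $\cE_K$. The union of the two tangles is $(S^3,P(K))$.

\subsection{Gradings on gluing data}
For $j\in\Z$, let $S^j$ be a copy of $S_{j\bmod2}$. The rings $S^j$ and $S^{j+1}$ share a copy of $O_+$ if $j$ is even, and a copy of $O_-$ if $j$ is odd. An \emph{unrolled datum} has a complex over each $S^j$, called its $j$th \emph{column}, and a gluing equivalence over each overlap.

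A gluing datum $\cE$ pulls back to a periodic unrolled datum $\pi^*\cE$. An unrolled datum $\cN$ with finitely many nonzero columns pushes forward to a gluing datum $\pi_*\cN$. Directly from the definitions,
\begin{equation}\label{eq:adj}
\Hom(\cE,\pi_*\cN)=\Hom(\pi^*\cE,\cN).
\end{equation}

Given $\tau\in\Z^2$, there is a unique bigrading on the rings $S^j$ that extends that of $R$, agrees on overlaps, and gives $y_0\in S^0$ the degree $\tau$. An unrolled datum is \emph{bigraded} if its columns are bigraded and its gluing maps preserve degree.

The lifts of $m_0$ and $m_1$ to $Z_v$ are indexed by $j\in\Z$. Pairing with them assigns an unrolled datum to a decorated curve on $Z_v$. The rotation numbers of these lifts determine the degrees of the variables, and any $\tau$ can be realized by a choice of line fields. A bigraded curve then has a bigraded unrolled datum, and $\Phi$ is homogeneous. The next lemma is the analogue for Heegaard diagrams.

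\begin{lem}\label{lem:grade}
We have $\cE_P=\pi_*\cN_P$ for an unrolled datum $\cN_P$ that is bigraded for some $\tau$. Neither $\cN_P$ nor $\tau$ depends on $K$. The datum $\pi^*\cE_K$ is bigraded for the same $\tau$. The equivalence
\[
CFK(P(K))\simeq\Hom(\pi^*\cE_K,\cN_P)\pmod{\fm^N}
\]
given by Theorem \ref{thm:data} and \eqref{eq:adj} is homogeneous.
\end{lem}
\begin{proof}
Give each $h_k$ degree zero. Once the other variables have degrees, define for a polygon class $\phi$
\[
\delta(\phi)=(\ind\phi,\ind\phi)+\deg(\text{weight of }\phi).
\]
This is additive under splicing. It vanishes on $[\Sigma]$, and on the periodic domains of $(Q_1,Q_0)$. If it vanishes on all periodic domains, then it depends only on the corners of $\phi$. In that case the rule $\gr(\bp)-\gr(\bp')=\delta(\phi)$, applied to bigons and to triangles with a corner at $\Theta_\pm$, defines a relative bigrading on the datum.

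For the pattern, $(Q_i,L_2)$ is a diagram for $S^1\times S^2$. Its generators fall into $\mathrm{Spin}^c$ classes indexed by a copy of $\Z$. The triangles with a corner at $\Theta_+$ match the classes for $Q_0$ with those for $Q_1$, and so do the triangles with a corner at $\Theta_-$. The two matchings differ by $[d]$, which generates $H_1(S^1\times S^2)$. The classes therefore line up in a chain indexed by $j\in\Z$, and these are the columns of $\cN_P$. After finger moves we may assume that the columns containing generators form an interval.

Modulo $[\Sigma]$, the periodic domains of $(Q_i,L_2)$ are generated by one domain, whose boundary contains $m_i$ once. Its index depends only on the column. So in each column there is a unique degree for $y_i$ that makes $\delta$ vanish on it. These degrees agree on overlaps, because $\delta$ vanishes on the periodic domains of $(Q_1,Q_0)$. This defines $\tau$ and the bigrading on $\cN_P$.

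For the companion, $(Q_i,L_1)$ is a diagram for $S^3$. It has no periodic domains other than multiples of $[\Sigma]$. Hence $\pi^*\cE_K$ is bigraded for any $\tau$.

Now consider the glued diagram \eqref{eq:glued}. The pair $(Q_i,L)$ has periodic domains between the parallel copies of $\bc_2$. The pair $(Q_i,L')$ has those between the parallel copies of $\bc_1$, and the one from the pattern. The function $\delta$ vanishes on all of them, so both twisted data are bigraded by the same rule.

Since the glued manifold is $S^3$, the curves of $L$ and $L'$ form a basis of $H_1(\Sigma)$. Hence any choice of corners is joined by a triangle or quadrilateral class. Moreover, a periodic domain of $(Q_1,Q_0,L,L')$ is determined modulo $[\Sigma]$ by its boundary on the test systems. The domains listed above, with those of $(Q_1,Q_0)$, realize every such boundary. So $\delta$ again depends only on the corners. By additivity, $\Phi$ is homogeneous on each column. A quadrilateral class splits into two triangle classes in both possible ways. This shows that $\Phi$ has the same degree on adjacent columns, and that its components $f_\pm$ are homogeneous.

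The same reasoning applies to the isomorphisms induced by isotopies and by changes of almost complex structure. The maps $\rho$ and $\rho'$ are homogeneous because stabilization preserves the index of a class and the degree of its weight.
\end{proof}

\subsection{The curve of a pattern}

\begin{prop}\label{prop:pattern}
There is a bigraded decorated curve $\beta_P$ on $Z_v$ whose reduction lies in $\cC$ and whose unrolled datum is homogeneously isomorphic to $\cN_P$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:data} and Proposition \ref{prop:basic}, we have $\hat\cE_P\cong\hat\cE(\gamma)$ for a curve $\gamma$ in $\cC$. Let its components be $\gamma_r$, with indecomposable local systems $E_r$ of monodromy $g_r$.

We grade $\gamma$ in two stages. In the first stage, a grading of a datum is a decomposition into columns. The obstruction to grading $\gamma_r$ is its horizontal winding number. In the second stage we work on $Z_v$ with unrolled data, and a grading is a bigrading. The obstruction is the pair of rotation numbers of $\gamma_r$.

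In both stages we have a graded datum $\cN$ and an ungraded isomorphism $\hat\cE(\gamma)\cong\cN$. Here $\cN$ is $\hat\cE_P$ in the first stage and $\hat\cN_P$ in the second. In both stages $\hat\Phi$ is a quasi-isomorphism on $(\gamma,\gamma)$, since the map on $Z_v$ is a direct summand of the map on $T$. The following two steps apply to each stage in turn.

\textbf{Step 1: the obstructions vanish.} Let $o_r\in\Z$ be the winding number of $\gamma_r$, or one of its rotation numbers. Let $B=\F[\epsilon]/(\epsilon^n)$ and $s=1+\epsilon$. We define an operation $\sigma$ on reduced data with coefficients in $B$. In the first stage, $\sigma$ multiplies $\psi_-$ by $s$. In the second, fix the relevant one of the two gradings. Then $\sigma$ multiplies each variable of degree $k$ by $s^k$ in all structure maps, and also multiplies the differentials by $s$.

The operation $\sigma$ preserves isomorphisms. It fixes a graded datum up to isomorphism, as one sees by rescaling each generator by the power of $s$ given by its grading. Now grade each $\gamma_r$ in the complement of one point. The same rescaling shows that $\sigma$ takes the datum of $\gamma$ to the datum of the curve $\gamma^s$ with monodromies $s^{\pm o_r}g_r$.

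With coefficients in $B$, the map $\hat\Phi$ for $(\gamma^s,\gamma)$ is a quasi-isomorphism, because it is one modulo $\epsilon$. Therefore
\[
\widehat{HF}(\gamma^s,\gamma;B)\cong H_*\Hom(\sigma(\cN\otimes B),\cN\otimes B)\cong H_*\End(\cN)\otimes B
\]
is a free $B$-module. The Floer complex splits according to homotopy classes of paths in $T^\circ$ from $\gamma^s$ to $\gamma$. The class of constant paths on $\gamma_r$ contributes the Morse complex of the circle with local coefficients. Hence the cokernel of
\[
s^{\pm o_r}\mathrm{Ad}(g_r)-1\colon\ \End(E_r)\otimes B\to\End(E_r)\otimes B
\]
is a direct summand of a free module, and so is free. It is nonzero because $\mathrm{Ad}(g_r)$ fixes the identity. If $o_r\neq0$, the determinant of this map is a nonzero power series in $\epsilon$ that does not depend on $n$. The determinant annihilates the cokernel, which is impossible for large $n$. Thus $o_r=0$.

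\textbf{Step 2: the isomorphism can be made homogeneous.} Grade each component arbitrarily, and let $\cE_r$ be its reduced datum. By (C2) and Proposition \ref{prop:basic}, $H_*\End(\cE_r)$ is a finite dimensional local algebra. Let $i\colon\cE_1\to\cN$ and $p\colon\cN\to\cE_1$ be the inclusion and projection given by the ungraded isomorphism. Decomposing into homogeneous parts gives $1=\sum_kp_{-k}i_k$ in homology. Since the algebra is local, some term $p_{-k}i_k$ is invertible.

Shift the grading of $\gamma_1$ by $k$. Then $i_k$ is a split monomorphism of degree zero, so $\cN\cong\cE_1\oplus\mathrm{Cone}(i_k)$ as graded data. An object with local endomorphism ring can be cancelled from a direct sum. Hence $\mathrm{Cone}(i_k)$ is ungraded isomorphic to $\bigoplus_{r>1}\cE_r$, and we conclude by induction on the number of components.

After both stages, $\gamma$ is bigraded on $Z_v$ and its reduced unrolled datum is homogeneously isomorphic to $\hat\cN_P$. Now repeat the proof of Lemma \ref{lem:MC} on $Z_v$. All maps in that proof are homogeneous, so $b'$ and $f'$ can be chosen homogeneous at each step. Put $\beta_P=(\gamma,b)$.
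\end{proof}

\subsection{The curve of a companion}

\begin{prop}\label{prop:companion}
Let $\alpha_K$ be a decorated curve for $K$. Then its reduction lies in $\cC$, and $\pi^*\cE(\alpha_K)$ is homogeneously isomorphic to $\pi^*\cE_K$.
\end{prop}
\begin{proof}
The type D structures of a surgery triad form an exact triangle \cite[\S11.2]{LOT}. Apply Lemma \ref{lem:gen}, ignoring the arcs. It shows that $\widehat{CFD}$ of any manifold with torus boundary lies in the triangulated category generated by the solid tori with meridians $\lambda$ and $\nu_-$. Type D structures over the torus algebra are twisted complexes of arcs in $T\setminus e$, and the curve of \cite{HRW} represents $\widehat{CFD}$ in the Fukaya category of that surface; see \cite{HRW,HKK}. This proves the first assertion.

For the second, let $L$ be either $L_1$ or $\alpha_K$, and let $C$ be the dual of $CFK(K)$, written over $\F[x,y]$. We show that $\cE(L)$ is determined by $C$.

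Since $L$ misses $e$, every polygon has $n_{w^r}=n_{z^l}$. If we put the weights $x$ and $y$ at $w^l$ and $z^r$, then both complexes $CF(Q_i,L)$ are equivalent to $C$. The complexes $C_0$ and $C_1$ are obtained from them by the substitutions
\[
(x,y)\mapsto(x_0,Vy_0)\qquad\text{and}\qquad(x,y)\mapsto(Ux_1,y_1).
\]
These substitutions agree in $O_+$, and $\psi_+$ is induced by a bigraded equivalence over $\F[x,y]$. We may therefore assume that $C_i=C\otimes S_i$ and that $\psi_+$ is the identity.

Next we show that the generators have heights that are preserved by $\partial$ and by both maps $\psi_\pm$. For $\alpha_K$, use the height in $Z_h$, counted by crossings with the lifts of $d$. For $L_1$, note that $d$ is nullhomologous in the knot exterior. So some cycle $d'=d+\sum n_kc_k$ has zero algebraic intersection with every curve of $L_1$. The weight of a polygon has height
\[
\partial_Q\phi\cdot d=\partial_Q\phi\cdot d'=-\partial_{L_1}\phi\cdot d',
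\]
and the last number depends only on the two corners on $L_1$. This defines the heights. On $C$ they are the Alexander grading, up to sign and shift.

In $O_-$ the variable $x$ is invertible for the source of $\psi_-$, and $y$ is invertible for its target. Because $K$ lies in $S^3$, both $C[x^{-1}]$ and $C[y^{-1}]$ are equivalent to free modules of rank one. Fix such equivalences, with homogeneous generators of height zero. Then $\psi_-$ is homotopic to multiplication by a unit $u\in O_-$. This unit has height zero, so $u\in R$. It is homogeneous, so $u=1$.

Thus the two data have the same complexes, the same $\psi_+$, and homotopic maps $\psi_-$. All the equivalences and homotopies used are homogeneous. On each column of the pull-back the bigrading is determined by that of $C$ up to a shift. The shifts on adjacent columns determine each other, because the gluing maps have degree zero and are not nullhomotopic. So the two pull-backs are homogeneously isomorphic.
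\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, general case]
Let $\beta_P$ be given by Proposition \ref{prop:pattern}. It does not depend on $K$. The reductions of $\alpha_K$ and $\beta_P$ lie in $\cC$, so the pair is detected by Proposition \ref{prop:basic}. By Lemma \ref{lem:nak}, the homogeneous map
\[
\Phi\colon CF(\alpha_K,\beta_P)\to\Hom(\cE(\alpha_K),\cE(\beta_P))
\]
is a homotopy equivalence. By \eqref{eq:adj} and Propositions \ref{prop:pattern} and \ref{prop:companion}, its target is bigraded homotopy equivalent to $\Hom(\pi^*\cE_K,\cN_P)$. By Lemma \ref{lem:grade}, that complex is bigraded homotopy equivalent to $CFK(P(K))$ modulo $\fm^N$ for every $N$. Lemma \ref{lem:nak}(2) gives a bigraded equivalence $CF(\alpha_K,\beta_P)\simeq CFK(P(K))$ over $R$, and hence over $\F[U,V]$.
\end{proof}

\section{Two families of patterns}\label{sec:examples}

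For the first family below no bounding chain is needed. For the second it cannot be avoided.

\subsection{$(1,1)$ patterns}

\begin{proof}[Proof of Theorem \ref{thm:main}, last assertion]
The curve $\beta$ of a $(1,1)$ diagram for $P$ is a genus one diagram for the pattern tangle. So we may take $\cN_P$ to be the unrolled datum of $\beta$. It remains to check that $\beta$ lies in $\cC$.

By Theorem \ref{thm:data}, all pairs drawn from $\beta$ and the basic circles are detected. Hence $\hat\cE$ is fully faithful on the category that they generate. By the same theorem, $\hat\cE(\beta)$ is isomorphic to the datum of a twisted complex of basic circles. So $\beta$ is isomorphic to that twisted complex. Thus $\beta$, with zero bounding chain, satisfies Proposition \ref{prop:pattern}.
\end{proof}

\subsection{Patterns in a ball}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Here $P(K)$ is a fixed nontrivial knot $J$ for every $K$. Suppose that $\beta$ exists. The curve of the unknot is $\lambda$. The curve of the figure-eight knot is $\lambda\sqcup\kappa$, where $\kappa$ lifts to a figure eight around two vertically adjacent lifts of $e$ \cite{HRW2}. Comparing ranks for these two companions gives $\widehat{HF}(\kappa,\beta)=0$. Hence every component of $\beta$ can be homotoped off $\kappa$.

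The complement of $\nu_-$ and a disk around $e$ is a pair of pants. The curve $\kappa$ is not peripheral in it, so $\kappa$ fills it. Each component of $\beta$ is therefore homotopic either to $\nu_-$ or into the disk.

Since the bounding chain is zero, $CF(\lambda,\beta)$ is a direct sum over the components. A component of the first kind is embedded and isotopic to $\nu_-$, so its summand is equivalent to a complex with zero differential. A component of the second kind has $\widehat{HF}=0$ with $\lambda$, so its summand is contractible by the argument of Lemma \ref{lem:nak}(1). Thus $CFK(J)/(UV)$ is equivalent to a complex with zero differential. Setting $U=0$ and $V=1$ gives $\widehat{HF}(S^3)$, so this complex has rank one. Then $J$ is the unknot \cite{OSg}, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} D. Auroux and I. Smith, \emph{Fukaya categories of surfaces, spherical objects, and mapping class groups}, Forum Math. Sigma 9 (2021); arXiv:2006.09689.

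\bibitem{BHS} J. A. Baldwin, J. Hanselman and S. Sivek, \emph{Ribbon concordance and fibered predecessors, II: the general case}, arXiv:2602.21109.

\bibitem{CZZ} D. Chen, I. Zemke and H. Zhou, \emph{L-space satellite operators and knot Floer homology}, arXiv:2412.05755.

\bibitem{Chen} W. Chen, \emph{Knot Floer homology of satellite knots with $(1,1)$-patterns}, arXiv:1912.07914.

\bibitem{CH} W. Chen and J. Hanselman, \emph{Satellite knots and immersed Heegaard Floer homology}, arXiv:2309.12297.

\bibitem{Fuk} K. Fukaya, \emph{Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor}, arXiv:1706.02131.

\bibitem{GG} R. Gordon and E. L. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982).

\bibitem{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).

\bibitem{Han} J. Hanselman, \emph{Knot Floer homology as immersed curves}, arXiv:2305.16271.

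\bibitem{HRW} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).

\bibitem{HRW2} J. Hanselman, J. Rasmussen and L. Watson, \emph{Heegaard Floer homology for manifolds with torus boundary: properties and examples}, Proc. Lond. Math. Soc. 125 (2022).

\bibitem{HHSZ} K. Hendricks, J. Hom, M. Stoffregen and I. Zemke, \emph{Naturality and functoriality in involutive Heegaard Floer homology}, arXiv:2201.12906.

\bibitem{Juh} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. 6 (2006).

\bibitem{LP} Y. Lekili and A. Polishchuk, \emph{Arithmetic mirror symmetry for genus $1$ curves with $n$ marked points}, Selecta Math. 23 (2017).

\bibitem{Lip} R. Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. 10 (2006).

\bibitem{LOT} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. 254 (2018).

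\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. 159 (2004).

\bibitem{OSg} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

\bibitem{OSb} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem{ZemGraph} I. Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\bibitem{ZemBord} I. Zemke, \emph{Bordered manifolds with torus boundary and the link surgery formula}, arXiv:2109.11520.

\bibitem{ZemGen} I. Zemke, \emph{A general Heegaard Floer surgery formula}, arXiv:2308.15658.

\end{thebibliography}

\end{document}
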